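\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Optimal low rank corrections and robust preconditioners for Biot's model with weakly imposed symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

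\begin{abstract}
We study preconditioners for Biot's model in the formulation where the stress is an unknown and its symmetry is imposed weakly. B\ae rland, Lee, Mardal and Winther proved parameter robust stability of this formulation when the shear modulus has bounded contrast and the storage coefficient is not too small. We remove both restrictions. All coefficients may vary in space, the storage may vanish, and the boundary conditions are arbitrary. If the shear modulus has bounded contrast on each of $J$ subdomains, a correction of rank at most $4J$ in two dimensions, or $7J$ in three, makes the block diagonal preconditioner robust, whatever the size and arrangement of the jumps. For an arbitrary shear modulus the correction is obtained from local eigenvalue problems. We also determine, up to an absolute factor, the best worst-case condition number attainable with a correction of given rank. In particular, no block diagonal preconditioner is robust over the whole parameter range.
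\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with preconditioners for stress based discretizations of Biot's consolidation model in heterogeneous media. On a domain $\Omega\subset\R^n$, the displacement $u$ and the pore pressure $p$ satisfy
\begin{equation}\label{eq:biot}
\begin{aligned}
-\div\big(2\mu\,\epsilon(u)+\lambda(\div u)\Id-\alpha p\Id\big)&=f,\\
s_0\dot p+\alpha\div\dot u-\div(\kappa\grad p)&=g .
\end{aligned}
\end{equation}
Here $\epsilon$ is the symmetric gradient, $\mu$ and $\lambda$ are the Lam\'e coefficients, $\alpha$ is the Biot--Willis coefficient, $s_0$ is the storage coefficient, and $\kappa$ is the hydraulic conductivity. In layered rock or composite tissue, each of these can change abruptly from one material to the next.

B\ae rland, Lee, Mardal and Winther \cite{BLMW} discretized \eqref{eq:biot} with the weakly symmetric stress elements of \cite{AFW07}. Their main results, \cite[Theorems 3.1 and 3.2]{BLMW}, are inf-sup conditions that hold uniformly in $\lambda$, $\alpha$, $\kappa$ and the mesh size, and that lead to block diagonal preconditioners. There are two essential hypotheses: $\mu$ is of order one after a single global scaling, and $s_0$ is bounded below by a multiple of $\alpha^2/\lambda$. In addition, the constants depend on the domain and on the partition of its boundary, and the preconditioner for a clamped body is constructed for constant Lam\'e coefficients.

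Robust preconditioners for other formulations are given in \cite{BKMR,CHXY,HK,LMW}. Vanishing storage is covered, for constant coefficients, by Hong and Kraus \cite{HK} and by Boon et al.\ \cite{BKMR}. The closest recent work is that of Wei and Zhao \cite{WZ}, on a control volume scheme with weak symmetry for a homogeneous solid. They give an exact criterion for their uncoupled preconditioner to be robust, and a Schur-consistent pressure block as an alternative. Concerning jumps in $\mu$, a uniform inf-sup condition for the Stokes problem with two subdomains is proved in \cite{OR}. The substructuring method for Biot's model in \cite{CPZ} has a polylogarithmic bound and is tested on jumping coefficients. We know of no bound for the formulation of \cite{BLMW} that is uniform in the contrast of $\mu$, and of no lower bound that applies to all block diagonal preconditioners for it.

We obtain three results. The upper bounds are all uniform in measurable $\lambda\in[0,\infty]$, $\alpha$, $s_0\ge0$ and $\kappa\ge0$, in the boundary conditions, and in the choice of pressure space.
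\begin{enumerate}
\item Suppose that $\mu$ varies by at most a factor $\Theta$ on each of $J$ Lipschitz subdomains. A correction of rank at most $J+Jn(n+1)/2$ to a weighted form of the preconditioner in \cite{BLMW} gives the condition number bound $36+90\,\Theta(1+n\Lambda)$, where $\Lambda$ depends only on the shapes of the individual subdomains. The number of subdomains and the jumps between them do not enter, and no quasi-monotonicity is needed. The same holds, up to a constant factor, for the elements of \cite{AFW07} of any degree (Theorems~\ref{thm:cont} and~\ref{thm:disc}).
\item With no hypothesis on the contrast of $\mu$, local eigenvalue problems with threshold $t\in(0,1]$ give the bound $36+90/t$ (Theorem~\ref{thm:disc}).
\item For every $\mu$, every mesh and every prescribed rank, our construction with global eigenvectors is optimal up to an absolute factor, in the worst case over the other data (Theorem~\ref{thm:opt}). The dimensions in (1) are sharp up to the contribution of one subdomain. The condition on $s_0$ in \cite{BLMW} is necessary for every preconditioner that decouples the pressure in a clamped body with $\lambda\ge\mu$.
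\end{enumerate}

Several of the tools are borrowed. That coefficient jumps produce only a few small eigenvalues is well known for scalar problems \cite{GH,XZ}. Coarse corrections are used against domain dependence for the Stokes problem in \cite{Dob} (see \cite{XXG} for a recent alternative), and against outlying eigenvalues of a Stokes--Darcy system in \cite{HKMW}. Spectral coarse spaces are developed in \cite{EGLW,GenEO}, and Nataf and Tournier \cite{NT} use two of them, one primal and one dual, for saddle point problems. The point specific to Biot's model is that the coarse stresses must be solved for together with the whole pressure space. Once this is done, the coarse spaces can be chosen independently of $\lambda$, $\alpha$, $s_0$ and $\kappa$.

Section~\ref{sec:prelim} contains the notation and the weak formulation. Stability is proved in Section~\ref{sec:stab}, and the preconditioners are described in Section~\ref{sec:prec}. Section~\ref{sec:lower} gives the lower bounds, and Section~\ref{sec:concl} some concluding remarks. A local inf-sup condition is proved in the Appendix.

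\section{Preliminaries}\label{sec:prelim}

Let $\Omega\subset\R^n$, $n=2,3$, be a bounded Lipschitz domain. We write $(\cdot,\cdot)$ and $\norm{\cdot}_0$ for the $L^2$ inner product and norm, with an extra subscript if the integration is over a subset. The spaces of matrices and of skew symmetric matrices are $\mathbb M$ and $\mathbb K$, and $\div$ acts on matrices by rows. The trace-free part of $\tau$ is $P_D\tau=\tau-\frac1n(\tr\tau)\Id$. The space of rigid motions is $RM=\{x\mapsto r_0+\xi x: r_0\in\R^n,\ \xi\in\mathbb K\}$.

\subsection{Abstract preconditioning}

We work in the framework of \cite{MW}. Let $\cX$ be a Hilbert space, and let $\cA:\cX\to\cX^*$ and $\cB:\cX^*\to\cX$ be symmetric isomorphisms, with $\cB$ positive definite. We give $\cX$ the norm $\pair{\cB^{-1}x}{x}^{1/2}$ and $\cX^*$ the dual norm $\pair{f}{\cB f}^{1/2}$, and set
\[
K(\cB\cA)=\norm{\cA}\,\norm{\cA^{-1}} .
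\]
This is the ratio of the largest to the smallest modulus in the spectrum of $\cB\cA$.

We use the additive Schwarz identity \cite[Chapter 2]{TW}. Let $\cX=\sum_i\cX_i$ be a finite sum of closed subspaces, with inclusions $I_i$ and positive definite isomorphisms $M_i:\cX_i\to\cX_i^*$. Then $\cB=\sum_iI_iM_i^{-1}I_i^*$ satisfies
\begin{equation}\label{eq:AS}
\pair{\cB^{-1}x}{x}=\inf\Big\{\sum_i\pair{M_ix_i}{x_i}: x=\sum_ix_i,\ x_i\in\cX_i\Big\}.
\end{equation}

\subsection{Variational formulation}

We consider one step of an implicit time discretization, with the time step absorbed in $\kappa$. The coefficients are measurable functions with
\begin{equation}\label{eq:range}
\mu>0,\qquad 0\le\lambda\le\infty,\qquad s_0\ge0,\qquad \kappa=\kappa^T\ge0,\qquad \mu,\ \mu^{-1},\ \alpha,\ s_0,\ \kappa\in L^\infty .
\end{equation}
The $L^\infty$ norms serve only to make the forms below bounded, and enter none of our constants. Let $\partial\Omega=\Gamma_d\cup\Gamma_t=\Gamma_p\cup\Gamma_f$ be two partitions, in which any part may be empty, and put
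\begin{gather*}
\Sigma=\{\tau\in H(\div,\Omega;\mathbb M):\tau\nu=0\text{ on }\Gamma_t\},\qquad Q=\{q\in H^1(\Omega):q=0\text{ on }\Gamma_p\},\\
V=L^2(\Omega;\R^n),\qquad W=L^2(\Omega;\mathbb K).
\end{gather*}
Let $\Sigma_h,Q_h,V_h,W_h$ be closed subspaces of these with $\div\Sigma_h\subset V_h$. They may be finite element spaces or the full spaces. We set $X_h=\Sigma_h\times Q_h$ and $Y_h=V_h\times W_h$.

The compliance is $A\tau=\frac1{2\mu}P_D\tau+\frac1{2\mu+n\lambda}(\tau-P_D\tau)$. With $\norm{\tau}_\mu^2=(\frac1{2\mu}\tau,\tau)$ we have
\begin{equation}\label{eq:A}
\norm{P_D\tau}_\mu^2\le(A\tau,\tau)\le\norm{\tau}_\mu^2 .
\end{equation}
For $x=(\sigma,p)$, $x'=(\tau,q)$ and $y=(v,\eta)$, define
\begin{align*}
a(x,x')&=\big(A(\sigma+\alpha p\Id),\tau+\alpha q\Id\big)+(s_0p,q)+(\kappa\grad p,\grad q),\\
b(\tau,y)&=(\div\tau,v)+(\tau,\eta),
\end{align*}
and write $|x|_a^2=a(x,x)$. The operator of the four-field system of \cite{BLMW}, acting on $\cX=X_h\times Y_h$, is given by
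\[
\pair{\cA(x,y)}{(x',y')}=a(x,x')+b(\tau,y)+b(\sigma,y').
\]
\emph{We assume throughout that $\cA$ is invertible.} No bound on the inverse is assumed, so this only excludes problems that are not well posed. We denote by
\[
Z=\{\tau\in\Sigma_h:b(\tau,y)=0\ \ \forall y\in Y_h\}
\]
the space of self-equilibrated stresses. Its elements are divergence free.

Finally, fix a positive function $\ell$ with $\ell,\ell^{-1}\in L^\infty(\Omega)$, which serves as a local length scale. Define
\begin{gather*}
\norm{\tau}_\Sigma^2=\norm{\tau}_\mu^2+\norm{\ell\div\tau}_\mu^2,\qquad
\norm{(v,\eta)}_Y^2=(2\mu\ell^{-2}v,v)+(2\mu\eta,\eta),\\
N(\tau,q)=|(\tau,q)|_a^2+\norm{\ell\div\tau}_\mu^2,\qquad
\norm{y}_b=\sup_{\tau\in\Sigma_h}\frac{b(\tau,y)}{\norm{\tau}_\Sigma}.
\end{gather*}
Skew matrices are trace free, and $P_D(\tau+\alpha q\Id)=P_D\tau$. Hence \eqref{eq:A} gives
\begin{equation}\label{eq:basic}
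N(\tau,0)\le\norm{\tau}_\Sigma^2,\qquad |b(\tau,y)|\le N(\tau,q)^{1/2}\norm{y}_Y\quad\text{for every }q .
\end{equation}
Applying $\cA^{-1}$ to $\cA(x,0)$ and to $\cA(0,y)$, we see that $N^{1/2}$ and $\norm{\cdot}_b$ are equivalent to the standard norms of $X_h$ and $Y_h$, with constants that may depend on all the data.

\section{Parameter robust stability}\label{sec:stab}

The norms in which we prove stability depend on two finite dimensional subspaces $\Sigma_H\subset\Sigma_h$ and $Y_H\subset Y_h$. For $x=(\tau,q)\in X_h$ and $y\in Y_h$, put
\begin{equation}\label{eq:norms}
\begin{gathered}
\norm{x}_X^2=\min_{\tau_H\in\Sigma_H}\big(\norm{\tau-\tau_H}_\Sigma^2+N(\tau_H,q)\big),\qquad
\norm{y}_S=\sup_{(\tau,q)\in X_h}\frac{b(\tau,y)}{\norm{(\tau,q)}_X},\\
\norm{y}_{\tilde Y}^2=\min_{y_H\in Y_H}\big(\norm{y-y_H}_Y^2+\norm{y_H}_S^2\big),\qquad
\norm{(x,y)}_{\cX}^2=\norm{x}_X^2+\norm{y}_{\tilde Y}^2 .
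\end{gathered}
\end{equation}

\begin{mydef}\label{def:adm}
The pair $(\Sigma_H,Y_H)$ is \emph{admissible with constant $c\ge0$} if
\begin{align}
\min_{\tau_H\in\Sigma_H}\norm{\tau-\tau_H}_\Sigma^2&\le c\,\norm{P_D\tau}_\mu^2\qquad\forall\tau\in Z,\label{eq:C1}\\
\min_{y_H\in Y_H}\norm{y-y_H}_Y^2&\le c\,\norm{y}_b^2\qquad\forall y\in Y_h.\label{eq:C2}
\end{align}
\end{mydef}

These conditions do not involve $\lambda$, $\alpha$, $s_0$, $\kappa$ or $Q_h$.

\begin{lemma}\label{lem:norms}
For all $x\in X_h$ and $y\in Y_h$,
\begin{equation}\label{eq:upper}
|x|_a^2\le N(x)\le2\norm{x}_X^2,\qquad \norm{y}_b\le\norm{y}_S\le\sqrt2\,\norm{y}_Y,\qquad \norm{y}_S\le\sqrt3\,\norm{y}_{\tilde Y}.
\end{equation}
If $(\Sigma_H,Y_H)$ is admissible with constant $c$, then
\begin{equation}\label{eq:lower}
\norm{x}_X^2\le(2+3c)|x|_a^2\quad\forall x\in Z\times Q_h,\qquad
\norm{y}_{\tilde Y}^2\le(2+5c)\norm{y}_S^2\quad\forall y\in Y_h .
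\end{equation}
\end{lemma}

\begin{proof}
Let $x=(\tau,q)$. By \eqref{eq:basic}, $N(x)^{1/2}\le\norm{\tau-\tau_H}_\Sigma+N(\tau_H,q)^{1/2}$ for every $\tau_H\in\Sigma_H$, so $N(x)\le2\norm{x}_X^2$. Together with \eqref{eq:basic} this yields $\norm{y}_S\le\sqrt2\norm{y}_Y$. The bound $\norm{y}_b\le\norm{y}_S$ holds because $\norm{(\tau,0)}_X\le\norm{\tau}_\Sigma$. The last part of \eqref{eq:upper} follows from $\norm{y}_S\le\sqrt2\norm{y-y_H}_Y+\norm{y_H}_S$ and the Cauchy--Schwarz inequality.

If $\tau\in Z$, then $N(x)=|x|_a^2\ge\norm{P_D\tau}_\mu^2$. With $\tau_H$ the minimizer in \eqref{eq:C1},
\[
\norm{x}_X^2\le\norm{\tau-\tau_H}_\Sigma^2+2N(x)+2N(\tau-\tau_H,0)\le(2+3c)|x|_a^2 .
\]
With $y_H$ the minimizer in \eqref{eq:C2},
\[
\norm{y}_{\tilde Y}^2\le\norm{y-y_H}_Y^2+2\norm{y}_S^2+2\norm{y-y_H}_S^2\le2\norm{y}_S^2+5\norm{y-y_H}_Y^2\le(2+5c)\norm{y}_S^2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
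Assume \eqref{eq:range}, and let $(\Sigma_H,Y_H)$ be admissible with constant $c$. In the norm \eqref{eq:norms} we have $\norm{\cA}\le3$ and
\begin{equation}\label{eq:infsup}
\inf_{z\in\cX}\,\sup_{z'\in\cX}\frac{\pair{\cA z}{z'}}{\norm{z}_{\cX}\norm{z'}_{\cX}}\ge\frac1{12+30c}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:upper}, $\norm{\cA}$ is at most the spectral norm of $\left(\begin{smallmatrix}2&\sqrt3\\ \sqrt3&0\end{smallmatrix}\right)$, which is $3$.

For \eqref{eq:infsup} we follow Brezzi's argument \cite{BBF} and keep track of the constants. Let $L=2+5c$, so that $\sqrt L\le L/\sqrt2$. Suppose that $\cA(x,y)=(f,g)$, and let $F$ and $G$ be the dual norms of $f$ and $g$. By the second bound in \eqref{eq:lower}, there is $x_1=(\sigma_1,p_1)$ with $b(\sigma_1,\cdot)=g$ and $\norm{x_1}_X\le\sqrt L\,G$. Thus $|x_1|_a\le\sqrt{2L}\,G$. Since $x_0=x-x_1$ lies in $Z\times Q_h$, the first bound in \eqref{eq:lower} gives
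\[
|x_0|_a^2=\pair{f}{x_0}-a(x_1,x_0)\le\sqrt L\,(F+\sqrt2\,G)\,|x_0|_a .
\]
It follows that $|x|_a\le\sqrt L(F+2\sqrt2\,G)$ and
\[
\norm{x}_X\le L(F+\sqrt2\,G)+\sqrt L\,G\le L\big(F+\tfrac3{\sqrt2}G\big).
\]
From $b(\tau,y)=\pair{f}{x'}-a(x,x')$ for $x'=(\tau,q)$, we obtain
\[
\norm{y}_{\tilde Y}\le\sqrt L\,\norm{y}_S\le\sqrt L\,(F+\sqrt2\,|x|_a)\le L\big(\tfrac3{\sqrt2}F+4G\big).
\]
Hence $\norm{\cA^{-1}}\le\sqrt{26}\,L\le6L$, which is \eqref{eq:infsup}.
\end{proof}

\begin{rem}\label{rem:BLMW}
Take $\ell=1$ and the assumptions of \cite{BLMW} on $\mu$, the boundary and the elements. Then \eqref{eq:C2} holds with $Y_H=\{0\}$, by the definition of an elasticity stable element in \cite{BLMW}. If $|\Gamma_t|>0$, then \eqref{eq:C1} holds with $\Sigma_H=\{0\}$, by the trace estimate in \cite[Section 3.1]{BLMW}. In this case \eqref{eq:norms} is the norm of \cite{BLMW}, up to factors of $\mu$, and their theorems extend to all $s_0\ge0$. If $|\Gamma_t|=0$ and $\Id\in\Sigma_h$, one takes $\Sigma_H=\operatorname{span}\{\Id\}$, and $\mu$ and $\lambda$ need not be constant.

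The flow term was used only through its symmetry and nonnegativity. Theorem~\ref{thm:main} therefore also applies to nonconforming pressure spaces in $L^2(\Omega)$ with any such flow term, for instance a mixed Darcy method after elimination of the flux.
\end{rem}

It remains to find small admissible spaces. Let $\omega_1,\dots,\omega_J$ be disjoint open sets that cover $\Omega$ up to a null set. Assume that $Y_h$ is the direct sum of its restrictions $Y_j$ to the sets $\omega_j$, extended by zero. Norms over $\omega_j$ carry the subscript $j$. Let $Z_j$ be the space of restrictions $\tau|_{\omega_j}$, $\tau\in\Sigma_h$, with $b(\tau,y)=0$ for all $y\in Y_j$. Let $\Sigma_j^0$ consist of the fields in $\Sigma_h$ that vanish outside $\omega_j$, and put
\[
\norm{y}_{b,j}=\sup_{\tau\in\Sigma_j^0}\frac{b(\tau,y)}{\norm{\tau}_\Sigma}.
\]
We extend $\norm{\cdot}_\Sigma$ to the broken space $\bigoplus_jH(\div,\omega_j;\mathbb M)$, and denote by $\Pi$ the orthogonal projection of that space onto $\Sigma_h$.

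\begin{lemma}\label{lem:local}
Let $C_j\subset H(\div,\omega_j;\mathbb M)$ and $R_j\subset Y_j$ be finite dimensional spaces such that
\begin{equation}\label{eq:local}
\min_{\zeta\in C_j}\norm{\tau-\zeta}_{\Sigma,j}^2\le c\norm{P_D\tau}_{\mu,j}^2\quad\forall\tau\in Z_j,\qquad
\min_{y'\in R_j}\norm{y-y'}_{Y,j}^2\le c\norm{y}_{b,j}^2\quad\forall y\in Y_j .
\end{equation}
Then $\Sigma_H=\Pi\bigoplus_jC_j$ and $Y_H=\bigoplus_jR_j$ are admissible with the same constant $c$.
\end{lemma}

\begin{proof}
If $\tau\in Z$, then $\tau|_{\omega_j}\in Z_j$. Let $\zeta$ be the broken field formed by the local minimizers. Then
\[
\norm{\tau-\Pi\zeta}_\Sigma^2=\norm{\Pi(\tau-\zeta)}_\Sigma^2\le\norm{\tau-\zeta}_\Sigma^2\le c\norm{P_D\tau}_\mu^2 .
\]
The spaces $\Sigma_j^0$ are mutually orthogonal subspaces of $\Sigma_h$, so $\sum_j\norm{y}_{b,j}^2\le\norm{y}_b^2$. Summing the second inequality in \eqref{eq:local} therefore gives \eqref{eq:C2}.
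\end{proof}

\subsection{The continuous case}\label{sec:cont}

Assume now that each $\omega_j$ is a connected Lipschitz domain, and let $\ell=H_j:=\operatorname{diam}\omega_j$ on $\omega_j$. Let $\mu_j=\operatorname{ess\,inf}_{\omega_j}\mu$, and let $\Theta$ be such that
\begin{equation}\label{eq:Theta}
\mu_j\le\mu\le\Theta\mu_j\quad\text{on }\omega_j,\qquad j=1,\dots,J .
\end{equation}
The numbers $\mu_j$ are unrelated to each other. By Korn's inequality and the solvability of the divergence equation \cite{AD}, there is $\Lambda\ge1$ with the following two properties for every $j$. First,
\begin{equation}\label{eq:korn}
\min_{r\in RM}\big(H_j^{-2}\norm{w-r}_{0,j}^2+\norm{\grad(w-r)}_{0,j}^2\big)\le\Lambda\norm{\epsilon(w)}_{0,j}^2\qquad\forall w\in H^1(\omega_j;\R^n).
\end{equation}
Second, for every $q\in L^2(\omega_j)$ of mean zero there is $\phi\in H_0^1(\omega_j;\R^n)$ with
\begin{equation}\label{eq:bog}
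\div\phi=q,\qquad\norm{\grad\phi}_{0,j}^2\le\Lambda\norm{q}_{0,j}^2 .
\end{equation}
Both statements are invariant under dilation, so $\Lambda$ depends only on the shapes of the subdomains.

With $P_h$ the $L^2$ projection onto $V_h$, which is the identity in the continuous case, we choose
\begin{equation}\label{eq:geom}
C_j=\operatorname{span}\{\Id\},\qquad R_j=\{(P_hr,\grad r)|_{\omega_j}:r\in RM\}.
\end{equation}
On $Y_j$ we use the unweighted inner product $[y,y']_j=H_j^{-2}(v,v')_{\omega_j}+(\eta,\eta')_{\omega_j}$, with norm $|y|_j$.

\begin{theorem}\label{thm:cont}
For the full spaces $\Sigma,Q,V,W$, the choice \eqref{eq:geom} gives a pair with $\dim\Sigma_H\le J$ and $\dim Y_H=Jn(n+1)/2$ that is admissible with constant $c=\Theta(1+n\Lambda)$. Hence \eqref{eq:infsup} holds with this $c$, for all coefficients satisfying \eqref{eq:range} and \eqref{eq:Theta} and all boundary partitions.
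\end{theorem}

\begin{proof}
We verify \eqref{eq:local}. The first part is the classical estimate of \cite{ADG}. Let $\tau$ be divergence free on $\omega_j$, let $\pi_j$ be the mean of $\frac1n\tr\tau$ over $\omega_j$, and let $q=\frac1n\tr\tau-\pi_j$. With $\phi$ from \eqref{eq:bog},
\[
0=(\tau-\pi_j\Id,\grad\phi)_{\omega_j}=(P_D\tau,\grad\phi)_{\omega_j}+\norm{q}_{0,j}^2 .
\]
Thus $\norm{q}_{0,j}^2\le\Lambda\norm{P_D\tau}_{0,j}^2$, and
\begin{equation}\label{eq:devdiv}
\norm{\tau-\pi_j\Id}_{0,j}^2\le(1+n\Lambda)\norm{P_D\tau}_{0,j}^2 .
\end{equation}
Inserting the weight $1/(2\mu)$ costs a factor $\Theta$, and the first part of \eqref{eq:local} follows.

Next we claim that, with $\Lambda'=1+\Lambda$, for each $y=(v,\eta)\in Y_j$ that is $[\cdot,\cdot]_j$-orthogonal to $R_j$ there is $\tau\in\Sigma_j^0$ with
\begin{equation}\label{eq:lift}
b(\tau,y')=[y,y']_j\quad\forall y'\in Y_j,\qquad\norm{\tau}_{0,j}^2+H_j^2\norm{\div\tau}_{0,j}^2\le\Lambda'|y|_j^2 .
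\end{equation}
The functional $\phi\mapsto H_j^{-2}(v,\phi)_{\omega_j}+(\eta,\grad\phi)_{\omega_j}$ vanishes on $RM$. By \eqref{eq:korn} there is $w\in H^1(\omega_j;\R^n)$ with $\norm{\epsilon(w)}_{0,j}^2\le\Lambda|y|_j^2$ and
\[
(\epsilon(w),\epsilon(\phi))_{\omega_j}=-H_j^{-2}(v,\phi)_{\omega_j}-(\eta,\grad\phi)_{\omega_j}\qquad\forall\phi\in H^1(\omega_j;\R^n).
\]
The field $\tau=\epsilon(w)+\eta$ has divergence $H_j^{-2}v$, skew part $\eta$, and zero normal trace on $\partial\omega_j$. Its extension by zero satisfies \eqref{eq:lift}.

Now let $y\in Y_j$ be arbitrary, let $y^\perp$ be its component orthogonal to $R_j$, and apply \eqref{eq:lift} to $y^\perp$. Then $b(\tau,y)=|y^\perp|_j^2$ and $\norm{\tau}_\Sigma^2\le\Lambda'|y^\perp|_j^2/(2\mu_j)$. Consequently
\[
\norm{y^\perp}_{Y,j}^2\le2\Theta\mu_j|y^\perp|_j^2\le\Theta\Lambda'\norm{y}_{b,j}^2 ,
\]
which is the second part of \eqref{eq:local}. Lemma~\ref{lem:local} and Theorem~\ref{thm:main} complete the proof.
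\end{proof}

\subsection{The discrete case}

Let the spaces now be finite dimensional. The only step above that is not inherited by subspaces is \eqref{eq:lift}, so we make it a definition.

\begin{mydef}
In the setting of Section~\ref{sec:cont}, the triple $(\Sigma_h,V_h,W_h)$ is \emph{locally stable with constant $\Lambda'$} if, for every $j$, the space $R_j$ in \eqref{eq:geom} is contained in $Y_j$ and \eqref{eq:lift} has a solution $\tau\in\Sigma_j^0$ for each $y\in Y_j$ orthogonal to $R_j$.
\end{mydef}

Our main example is the family of \cite{AFW07}. Let $\cT_h$ be a conforming simplicial mesh that resolves $\Gamma_t$ and the subdomains, and let $k\ge1$. The \emph{AFW spaces} consist of all piecewise polynomials of degree $k$ in $\Sigma$, and of degree $k-1$ in $V$ and $W$. We show in the Appendix that they are locally stable with $\Lambda'=C\Lambda$, where $C$ depends only on $k$ and the shape regularity of $\cT_h$.

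\begin{theorem}\label{thm:disc}
Assume \eqref{eq:range}, and let $Q_h$ be any finite dimensional subspace of $Q$.
\begin{enumerate}
\item[(a)] In the setting of Section~\ref{sec:cont}, let $(\Sigma_h,V_h,W_h)$ be locally stable with constant $\Lambda'$. Then \eqref{eq:geom} gives a pair with $\dim\Sigma_H\le J$ and $\dim Y_H\le Jn(n+1)/2$ that is admissible with $c=\Theta\max(1+n\Lambda,\Lambda')$. For the AFW spaces, $c\le C\Theta\Lambda$.
\item[(b)] Let $\mu$, $\ell$ and the shapes of the sets $\omega_j$ be arbitrary, and let $0<t\le1$. Let $C_j$ be spanned by the eigenvectors with eigenvalue less than $t$ of $\norm{P_D\tau}_{\mu,j}^2$ relative to $\norm{\tau}_{\mu,j}^2$ on $Z_j$. Let $R_j$ be defined in the same way from $\norm{y}_{b,j}^2$ relative to $\norm{y}_{Y,j}^2$ on $Y_j$. Then the pair in Lemma~\ref{lem:local} is admissible with $c=1/t$.
\end{enumerate}
In both cases \eqref{eq:infsup} holds with the stated $c$.
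\end{theorem}

\begin{proof}
Elements of $Z_j$ are divergence free, so \eqref{eq:devdiv} applies to them. The last paragraph of the proof of Theorem~\ref{thm:cont} uses only \eqref{eq:lift}. This proves (a). For (b), note that $\norm{\cdot}_{\Sigma,j}=\norm{\cdot}_{\mu,j}$ on $Z_j$. Expansion in eigenvectors gives \eqref{eq:local} with $c=1/t$.
\end{proof}

When (a) applies with constant $c$ and $t\le1/c$, the min-max principle shows that (b) selects at most one stress and $n(n+1)/2$ displacements on each subdomain.

\section{Preconditioning}\label{sec:prec}

We now identify the Riesz map of the norm \eqref{eq:norms}. Let $M_\Sigma$ and $M_Y$ be the operators of the forms $\norm{\cdot}_\Sigma^2$ and $\norm{\cdot}_Y^2$, and define $D$ on $Q_h$ by
\[
\pair{Dp}{q}=\Big(\big(s_0+\tfrac{n\alpha^2}{2\mu+n\lambda}\big)p,q\Big)+(\kappa\grad p,\grad q).
\]
The operator
\[
\cB^0=\diag(M_\Sigma^{-1},D^{-1},M_Y^{-1})
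\]
is a weighted version of the block diagonal preconditioner in \cite{BLMW}, and coincides with it if $2\mu=\ell=1$.

Let $N_0$ be the operator of the form $N$ on $\Sigma_H\times Q_h$. Let $I_0$ and $I_H$ be the inclusions of $\Sigma_H\times Q_h$ in $X_h$ and of $Y_H$ in $Y_h$, and let $B:X_h\to Y_h^*$ be the operator of $b$. Put
\begin{equation}\label{eq:prec}
\begin{gathered}
\cB_X=\diag(M_\Sigma^{-1},0)+I_0N_0^{-1}I_0^*,\qquad S_H=I_H^*B\,\cB_XB^*I_H,\\
\cB_Y=M_Y^{-1}+I_HS_H^{-1}I_H^*,\qquad\cB=\diag(\cB_X,\cB_Y).
\end{gathered}
\end{equation}

\begin{cor}\label{cor:prec}
If $(\Sigma_H,Y_H)$ is admissible with constant $c$, then $K(\cB\cA)\le36+90c$. Moreover,
\begin{equation}\label{eq:lowrank}
\cB=\cB^0+\diag(E_X,E_Y),
\end{equation}
where $E_X$ and $E_Y$ are positive semidefinite, of ranks $\dim\Sigma_H$ and $\dim Y_H$.
\end{cor}

\begin{proof}
By \eqref{eq:AS}, $\cB_X$ is the Riesz map of $\norm{\cdot}_X$. Hence $S_H$ is the operator of $\norm{\cdot}_S^2$ on $Y_H$, and by \eqref{eq:AS} again $\cB_Y$ is the Riesz map of $\norm{\cdot}_{\tilde Y}$. The bound now follows from Theorem~\ref{thm:main}. Writing $N_0=\left(\begin{smallmatrix}N_H&G^*\\ G&D\end{smallmatrix}\right)$, block elimination gives
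\begin{equation}\label{eq:N0}
N_0^{-1}=\begin{pmatrix}0&0\\0&D^{-1}\end{pmatrix}+\begin{pmatrix}I\\-D^{-1}G\end{pmatrix}\big(N_H-G^*D^{-1}G\big)^{-1}\begin{pmatrix}I&-G^*D^{-1}\end{pmatrix},
\end{equation}
and this proves \eqref{eq:lowrank}.
\end{proof}

Exact inverses are not required in \eqref{eq:prec}. Suppose that $M_\Sigma^{-1}$, $N_0^{-1}$ and $M_Y^{-1}$ are replaced by operators spectrally equivalent to them with constants $\delta^{-1}$ and $\delta$, and that $S_H$ is formed with the modified $\cB_X$. Then $\cB$ changes within the same constants, and $K(\cB\cA)$ grows by at most a factor $\delta^2$. In particular, once $D^{-1}G$ has been computed, the first term of \eqref{eq:N0} can be replaced by a preconditioner for $D$.

Two practical issues remain. The definition of $\Sigma_H$ involves the global projection $\Pi$, and $M_\Sigma$ is an $H(\div)$ operator with jumping coefficients. Both can be dealt with if the subdomains form a coarse mesh. For the rest of this section, let the $\omega_j$ be the simplices of a conforming mesh $\cT_H$ that resolves $\Gamma_t$, with $\ell$ as in Section~\ref{sec:cont}. We use the AFW spaces on a refinement $\cT_h$ and assume \eqref{eq:Theta}. The constants $C$ depend only on $k$ and the shape regularity of the two meshes.

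For $\pi\in\R^J$ and a face $F$ of $\cT_H$, define $\pi_F$ as follows. On $\Gamma_t$ let $\pi_F=0$. On $\Gamma_d$ let $\pi_F=\pi_j$, where $\omega_j$ is the adjacent simplex. On an interior face let $\pi_F=\pi_i$, where $\omega_i$ is the neighbour with the smaller $\mu_i$, and ties are broken in any fixed way. Let $\psi(\pi)\in\Sigma_h$ be the field whose rows are lowest order Raviart--Thomas functions on $\cT_H$ and which satisfies $\psi(\pi)\nu=\pi_F\nu$ on every $F$.

\begin{lemma}\label{lem:RT}
The space $\Sigma_H=\{\psi(\pi):\pi\in\R^J\}$ satisfies \eqref{eq:C1} with $c\le C\Theta$.
\end{lemma}

\begin{proof}
Let $\tau\in Z$, let $\pi_j$ be as in \eqref{eq:devdiv}, and put $e=\tau-\pi_j\Id$ on $\omega_j$. By \eqref{eq:devdiv},
\begin{equation}\label{eq:e}
\mu_j^{-1}\norm{e}_{0,j}^2\le C\Theta\norm{P_D\tau}_{\mu,j}^2 .
\end{equation}
On $\omega_j$, the Raviart--Thomas field $\psi(\pi)-\pi_j\Id$ has normal traces $(\pi_F-\pi_j)\nu$. By scaling,
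\[
\norm{\psi(\pi)-\pi_j\Id}_{\Sigma,j}^2\le C\mu_j^{-1}H_j^n\sum_{F\subset\partial\omega_j}|\pi_F-\pi_j|^2 .
\]
A term on the right can be nonzero only if $F\subset\Gamma_t$, or if $F$ is shared with a simplex $\omega_i$ with $\mu_i\le\mu_j$ and $\pi_F=\pi_i$. In either case let $\omega_F$ be the union of the simplices containing $F$. Let $\beta_F$ be the product of the coarse hat functions of the vertices of $F$, restricted to $\omega_F$, and put $\phi=\beta_F\nu_F$. Since $\div\tau=0$, and $\tau\nu=0$ on $\Gamma_t$, we have $(\tau,\grad\phi)_{\omega_F}=0$. The divergence theorem then gives
\[
|\pi_F-\pi_j|\int_F\beta_F\,ds=|(e,\grad\phi)_{\omega_F}|\le CH_j^{n/2-1}\norm{e}_{0,\omega_F}.
\]
Thus $H_j^n|\pi_F-\pi_j|^2\le C\norm{e}_{0,\omega_F}^2$. Because $\mu_j^{-1}\le\mu_i^{-1}$, the estimate \eqref{eq:e} bounds $\mu_j^{-1}\norm{e}_{0,\omega_F}^2$ by $C\Theta\norm{P_D\tau}_{\mu,\omega_F}^2$. Summing over $F$ and $j$, and using \eqref{eq:e} once more, we obtain $\norm{\tau-\psi(\pi)}_\Sigma^2\le C\Theta\norm{P_D\tau}_\mu^2$.
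\end{proof}

The next lemma concerns the vertex patch method, as used in \cite{AFW97}. Since the divergence in $\norm{\cdot}_\Sigma$ is scaled by the coarse mesh size, no coarse solve is needed.

\begin{lemma}\label{lem:patch}
For each vertex $z$ of $\cT_H$, let $\Sigma_z$ be the space of fields in $\Sigma_h$ supported in the coarse simplices containing $z$. Let $I_z$ be its inclusion and $M_z=I_z^*M_\Sigma I_z$. Then
\[
(C\Theta)^{-1}M_\Sigma^{-1}\le\sum_zI_zM_z^{-1}I_z^*\le(n+1)M_\Sigma^{-1}.
\]
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{eq:AS}, since each coarse simplex lies in $n+1$ patches. For the lower bound, let $\varphi_z$ be the coarse hat functions. Given $\tau\in\Sigma_h$, let $\tau_z\in\Sigma_z$ be the canonical interpolant of $\varphi_z\tau$, so that $\tau=\sum_z\tau_z$. On a cell $T\subset\omega_j$ of $\cT_h$, scaling and the commuting property of the interpolant give
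\[
\norm{\tau_z}_{0,T}\le C\norm{\tau}_{0,T},\qquad\div\tau_z=P_h(\varphi_z\div\tau+\tau\grad\varphi_z).
\]
As $|\grad\varphi_z|\le C/H_j$ on $T$, we get $\sum_z\norm{\tau_z}_\Sigma^2\le C\Theta\norm{\tau}_\Sigma^2$, and \eqref{eq:AS} applies.
\end{proof}

In this setting both coarse spaces are explicit. An application of the preconditioner consists of independent patch solves, cellwise mass matrix solves, one scalar reaction-diffusion solve, and two coarse solves.

\section{Lower bounds}\label{sec:lower}

We show that the corrections cannot be dispensed with, and that their ranks cannot be reduced. The \emph{coupling rank} of a preconditioner $\cB$ is the rank of the block of $\cB$ that maps $Q_h^*$ to $\Sigma_h\times Y_h$. It is zero for a block diagonal preconditioner, whatever the blocks are.

\begin{lemma}\label{lem:coupling}
Let $\cB$ be any symmetric positive definite preconditioner with coupling rank at most $m$. Then there is a subspace $Q'\subset Q_h$ of codimension at most $m$ such that
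\[
|(0,q)|_a^2\le K(\cB\cA)\,|(\tau,q)|_a^2\qquad\forall q\in Q',\ \tau\in Z .
\]
\end{lemma}

\begin{proof}
For $g\in Q_h^*$ in the kernel of the coupling block, $\cB(0,g,0)=(0,q,0)$ with $q\in Q_h$. The pressure block of $\cB$ is an isomorphism, so these $q$ form a subspace $Q'$ of codimension at most $m$. In the norms induced by $\cB$, both $(0,q,0)$ and $(0,g,0)$ have squared norm $\pair{g}{q}$. Hence
\[
|(0,q)|_a^2\le\norm{\cA}\pair{g}{q}.
\]
Let $(x,y)=\cA^{-1}(0,g,0)$, with $x=(\sigma,p)$. Then $\sigma\in Z$, and $a(x,(\tau,q'))=\pair{g}{q'}$ for all $(\tau,q')\in Z\times Q_h$. In particular $|x|_a^2=\pair{g}{p}\le\norm{\cA^{-1}}\pair{g}{q}$. For $\tau\in Z$ it follows that
\[
\pair{g}{q}^2=a(x,(\tau,q))^2\le\norm{\cA^{-1}}\pair{g}{q}\,|(\tau,q)|_a^2 .
\]
The two displayed inequalities give the result.
\end{proof}

\begin{cor}\label{cor:clamped}
Let the coefficients be constant with $s_0>0$, let $\Gamma_t=\emptyset$, and suppose that $\Id\in\Sigma_h$ and $1\in Q_h$. Every preconditioner with coupling rank zero satisfies
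\[
K(\cB\cA)\ge1+\frac{n\alpha^2}{(2\mu+n\lambda)s_0}.
\]
\end{cor}

\begin{proof}
Take $q=1$ and $\tau=-\alpha\Id$ in Lemma~\ref{lem:coupling}.
\end{proof}

If $|\Gamma_p|>0$, the same bound is approached by taking $q$ close to $1$ in $L^2$, on a fine enough mesh, and then letting $\kappa\to0$. Thus for $\lambda\ge\mu$ the hypothesis $s_0\gtrsim\alpha^2/\lambda$ of \cite{BLMW} is necessary for block diagonal preconditioning of this formulation. By Remark~\ref{rem:BLMW}, coupling rank one is enough to remove it.

We turn to general $\mu$. Fix $\mu$, $\ell$, $\Gamma_t$, and finite dimensional spaces $\Sigma_h$, $Y_h$ for which $\norm{\cdot}_b$ is a norm. Let $\theta_1\le\theta_2\le\cdots$ be the eigenvalues of $\norm{P_D\tau}_\mu^2$ relative to $\norm{\tau}_\mu^2$ on $Z$. Let $\rho_1\le\rho_2\le\cdots$ be those of $\norm{y}_b^2$ relative to $\norm{y}_Y^2$ on $Y_h$. All of them lie in $[0,1]$.

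By \emph{data} we mean a choice of $\lambda,\alpha,s_0,\kappa$ as in \eqref{eq:range} and of a finite dimensional $Q_h\subset Q$, such that $\cA$ is invertible. Let $\mathcal P(m_1,m_2)$ be the set of all positive definite operators $\cB^0+\diag(E_X,E_Y)$ with $E_X$ and $E_Y$ symmetric, of ranks at most $m_1$ and $m_2$. For positive definite problems, eigenvectors are known to give optimal coarse spaces \cite{FVZ}. The following is a counterpart for Biot's model.

\begin{theorem}\label{thm:opt}
Let $m_1<\dim Z$ and $m_2<\dim Y_h$.
\begin{enumerate}
\item[(a)] With the infimum taken over all symmetric positive definite $\cB$ of coupling rank at most $m_1$,
\[
\frac1{\theta_{m_1+1}}\le\sup_{\rm data}\,\inf_{\cB}K(\cB\cA)\le\frac{126}{\theta_{m_1+1}}.
\]
\item[(b)] Suppose that $\mu\ell^{-2}V_h\subset V_h$, and put $c_*=\max(1/\theta_{m_1+1},1/\rho_{m_2+1})$. Then
\[
\tfrac12c_*\le\sup_{\rm data}\ \inf_{\cB\in\mathcal P(m_1,m_2)}K(\cB\cA)\le126\,c_* .
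\]
\end{enumerate}
The upper bounds are attained by \eqref{eq:prec}, with coarse spaces that do not depend on the data.
\end{theorem}

The hypothesis in (b) holds for discontinuous $V_h$ if $\mu\ell^{-2}$ is constant on each cell, and this can always be arranged by the choice of $\ell$.

\begin{proof}
For the upper bounds, let $\Sigma_H$ be spanned by the first $m_1$ eigenvectors in $Z$. Let $Y_H=Y_h$ in case (a), and let $Y_H$ be spanned by the first $m_2$ eigenvectors in case (b). These pairs are admissible with $c=1/\theta_{m_1+1}$ and $c=c_*$, respectively. Since $c\ge1$, Corollary~\ref{cor:prec} gives $K(\cB\cA)\le126c$.

For the lower bound in (a), write $\theta=\theta_{m_1+1}$. We may assume $\theta<1$. Let $\tau\ne0$ lie in the span of the first $m_1+1$ eigenvectors, and let $q=\frac1n\tr\tau$. Then $\norm{q\Id}_\mu^2\ge(1-\theta)\norm{\tau}_\mu^2$, so these $q$ and $0$ form a subspace of $L^2(\Omega)$ of dimension $m_1+1$. The weighted inner product of $q\Id$ and $\tau$ equals $\norm{q\Id}_\mu^2$. Projecting $q\Id$ onto the span of $\tau$, we find
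\[
\min_{\tau'\in Z}\norm{\tau'+q\Id}_\mu^2\le\norm{q\Id}_\mu^2-\frac{\norm{q\Id}_\mu^4}{\norm{\tau}_\mu^2}\le\theta\norm{q\Id}_\mu^2 .
\]
Let $\delta>0$. Since $Q$ is dense in $L^2(\Omega)$, the same inequality holds with $\theta+\delta$ on a subspace $Q^*\subset Q$ of dimension $m_1+1$. On a polytope, $Q^*$ can be found in a Lagrange space on a fine enough mesh. Take $Q_h\supset Q^*$, $\lambda=0$, $\alpha=1$, $s_0=\varepsilon$ and $\kappa=\varepsilon\Id$. Then $a$ is positive definite, so $\cA$ is invertible. For small $\varepsilon>0$,
\[
\min_{\tau'\in Z}|(\tau',q)|_a^2\le(\theta+2\delta)|(0,q)|_a^2\qquad\forall q\in Q^* .
\]
The space $Q^*$ meets the space $Q'$ of Lemma~\ref{lem:coupling} nontrivially, so $K(\cB\cA)\ge1/(\theta+2\delta)$. As $\delta$ is arbitrary, (a) follows.

Operators in $\mathcal P(m_1,m_2)$ have coupling rank at most $m_1$. For (b) it therefore suffices to find data with $K(\cB\cA)\ge1/(2\rho)$ for all such $\cB$, where $\rho=\rho_{m_2+1}$. Take $\lambda=\alpha=0$, $s_0=1$, $\kappa=\Id$ and $\dim Q_h>m_1$. There is $q\ne0$ with $E_X(0,Dq)=0$. Then $\cB\cA(0,q,0)=(0,q,0)$, and so $\norm{\cA}\ge1$.

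Next, choose $y=(v,\eta)$ in the span of the first $m_2+1$ eigenvectors with $\norm{y}_Y=1$ and $E_YM_Yy=0$. The functional $(0,0,M_Yy)$ has norm one. Let $(x,y')$ be its image under $\cA^{-1}$, with $x=(\sigma,p)$. Then
\[
\norm{\sigma}_\mu^2\le|x|_a^2=-\pair{M_Yy}{y'}\le\norm{\cA^{-1}}.
\]
Since $b(\sigma,\cdot)=M_Yy$ and $\mu\ell^{-2}v\in V_h$, we have $\div\sigma=2\mu\ell^{-2}v$, and hence $\norm{\ell\div\sigma}_\mu\le1$. Therefore
\[
1=b(\sigma,y)^2\le\norm{y}_b^2\norm{\sigma}_\Sigma^2\le\rho\,(\norm{\cA^{-1}}+1).
\]
We conclude that $K(\cB\cA)\ge\max(1,1/\rho-1)\ge1/(2\rho)$.
\end{proof}

Finally we show that the dimensions in Theorem~\ref{thm:disc}(a) are nearly sharp. Fix the AFW spaces on a mesh that resolves Lipschitz inclusions $\omega_1,\dots,\omega_{J-1}$, whose closures are disjoint and contained in $\Omega$. Assume that the remaining set $\omega_J$ is a connected Lipschitz domain, and let $\mu=1$ there. The boundary conditions are arbitrary.

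\begin{lemma}\label{lem:incl}
If $\mu=\varepsilon$ in the inclusions, then $\theta_{J-1}\le C\varepsilon$. If $\mu=1/\varepsilon$ in the inclusions, then $\rho_{(J-1)n(n+1)/2}\le C\varepsilon$. The constant $C$ is independent of $\varepsilon$.
\end{lemma}

\begin{proof}
For $\pi\in\R^{J-1}$, let $\tilde\tau\in\Sigma_h$ equal $\pi_j\Id$ on each inclusion $\omega_j$, with all other degrees of freedom zero. Then $b(\tilde\tau,\cdot)$ vanishes on $Y_j$ for $j<J$. Since $\tilde\tau\nu=0$ on $\partial\Omega$, it also vanishes at $(P_hr,\grad r)$ for $r\in RM$, and therefore on $R_J$. By local stability there is $\tau'\in\Sigma_J^0$ with $b(\tau',\cdot)=b(\tilde\tau,\cdot)$, and we may choose it linear in $\pi$ and independent of $\varepsilon$. The field $\tau=\tilde\tau-\tau'$ lies in $Z$ and is hydrostatic in the inclusions. For $\mu=\varepsilon$ there, we get $\norm{P_D\tau}_\mu^2\le C|\pi|^2$ and $\norm{\tau}_\mu^2\ge|\pi|^2/(C\varepsilon)$. The first claim follows from the min-max principle.

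For the second claim, let $y=(P_hr_j,\grad r_j)$ on $\omega_j$, with $r_j\in RM$, for $j<J$, and let $y=0$ on $\omega_J$. Fix a norm $|r|$ on $RM^{J-1}$. Then
\[
b(\tau,y)=\sum_{j<J}\int_{\partial\omega_j}\tau\nu\cdot r_j\,ds\le C|r|\,\norm{\tau}_{H(\div,\omega_J)}.
\]
Thus $\norm{y}_b^2\le C|r|^2$, whereas $\norm{y}_Y^2\ge|r|^2/(C\varepsilon)$. The min-max principle applies again.
\end{proof}

By Theorem~\ref{thm:opt}, a preconditioner that is robust in the contrast must have coupling rank at least $J-1$ in this geometry. If it has the form \eqref{eq:lowrank}, it must also have $\operatorname{rank}E_Y\ge(J-1)n(n+1)/2$. Theorem~\ref{thm:disc}(a) uses at most $J$ and $Jn(n+1)/2$.

\section{Conclusions}\label{sec:concl}

The weakly symmetric formulation of Biot's model can be preconditioned uniformly over the whole range \eqref{eq:range}. The only obstructions to the block diagonal preconditioner are self-equilibrated stresses that are nearly hydrostatic, and displacements that are nearly rigid, as measured by the eigenvalues $\theta_i$ and $\rho_i$. These do not depend on $\lambda$, $\alpha$, $s_0$, $\kappa$ or the pressure space. For piecewise moderate $\mu$ they are captured by one stress and $n(n+1)/2$ displacements per subdomain.

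The optimality in Theorem~\ref{thm:opt} refers to the worst case over the data, and particular data may allow a smaller correction. Our bounds concern condition numbers only. We have not studied the cost of the patch, pressure and coarse solves, and we report no numerical experiments.

\appendix
\section{Local stability of the AFW spaces}

The global inf-sup condition for these elements is due to \cite{AFW07}, and a version in mesh dependent norms is proved in \cite{LS}. We need the pure traction case with explicit dependence on the subdomain, so we include a proof. For $k=1$ the choice of test function is that of Lederer and Stenberg \cite{LS}.

\begin{lemma}
The AFW spaces of degree $k$ are locally stable with $\Lambda'=C\Lambda$, where $C$ depends only on $k$ and the shape regularity of $\cT_h$.
\end{lemma}

\begin{proof}
Fix $j$. All norms are taken over $\omega_j$, and $F$ runs over the faces of $\cT_h$ interior to $\omega_j$. Let $\mathring\Sigma\subset\Sigma_j^0$ be the subspace of fields with zero normal trace on $\partial\omega_j$. We first show that
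\begin{equation}\label{eq:app}
\min_{y'\in R_j}|y-y'|_j\le C\sqrt\Lambda\,\sup_{\tau\in\mathring\Sigma}\frac{b(\tau,y)}{\norm{\tau}_0}\qquad\forall y=(v,\eta)\in Y_j .
\end{equation}

Let $P_m$ denote the polynomials of degree at most $m$, with $P_{-1}=\{0\}$, and $\tilde P_m$ the homogeneous ones of degree $m$. The N\'ed\'elec space
\[
\mathcal N=P_{k-2}^n\oplus\{s\in\tilde P_{k-1}^n:s\cdot x=0\}
\]
satisfies $P_{k-1}^n=\mathcal N\oplus\grad\tilde P_k$, by Euler's identity. A field in $P_k^n$ on a simplex is uniquely determined by its normal traces and its moments against $\mathcal N$, and these can be prescribed freely \cite[Chapter 2]{BBF}.

On each cell choose $z\in\tilde P_k^n$ such that the rows of $\eta-\grad z$ lie in $\mathcal N$, and set $w=v+z-P_hz$. Then $w$ is piecewise of degree $k$ and $P_hw=v$. With $\grad_h$ the cellwise gradient, the rows of $\xi=\eta-\grad_hw$ lie in $\mathcal N$ on each cell. For $\tau\in\mathring\Sigma$, integration by parts gives
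\[
b(\tau,y)=(\div\tau,w)+(\tau,\eta)=\sum_F\int_F\tau\nu_F\cdot[w]\,ds+(\tau,\xi),
\]
where $[w]$ is the jump. Choose $\tau\in\mathring\Sigma$ with $\tau\nu_F=h_F^{-1}[w]$ and with the same moments against $\mathcal N$ as $\xi$. Then
\[
b(\tau,y)=E^2:=\sum_Fh_F^{-1}\norm{[w]}_{0,F}^2+\norm{\xi}_0^2,
\]
and $\norm{\tau}_0\le CE$ by scaling. So $E$ is bounded by $C$ times the supremum in \eqref{eq:app}.

Let $\tilde w$ be the continuous piecewise polynomial obtained by averaging $w$ at the Lagrange nodes over the cells in $\omega_j$. Since $\omega_j$ is Lipschitz, the cells around each node are connected through interior faces. The averaging estimate of \cite{KP} therefore gives
\[
\sum_T\big(h_T^{-2}\norm{w-\tilde w}_{0,T}^2+\norm{\grad(w-\tilde w)}_{0,T}^2\big)\le C\sum_Fh_F^{-1}\norm{[w]}_{0,F}^2\le CE^2 .
\]
As $\eta$ is skew, $\grad_hw$ and $-\xi$ have the same symmetric part, and so $\norm{\epsilon(\tilde w)}_0\le CE$. By \eqref{eq:korn} and $h_T\le H_j$, there is $r\in RM$ with
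\[
H_j^{-1}\norm{w-r}_0+\norm{\grad_h(w-r)}_0\le C\sqrt\Lambda\,E .
\]
Now $v-P_hr=P_h(w-r)$ and $\eta-\grad r=\xi+\grad_h(w-r)$, which proves \eqref{eq:app}.

Let $y=(v,\eta)$ be orthogonal to $R_j$. By \eqref{eq:app} and duality, there is $\tau\in\mathring\Sigma$ with $\norm{\tau}_0\le C\sqrt\Lambda\,|y|_j$ and $b(\tau,y')=[y,y']_j$ for all $y'$ orthogonal to $R_j$. For $y'=(P_hr,\grad r)\in R_j$ both sides vanish, because $b(\tau,y')=(\div\tau,r)+(\tau,\grad r)=0$. The identity therefore holds on all of $Y_j$. It implies $\div\tau=H_j^{-2}v$, so $H_j\norm{\div\tau}_0\le|y|_j$, and \eqref{eq:lift} follows.
\end{proof}

\end{document}
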